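\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\p}{\mathbf{p}}
\newcommand{\n}{\mathbf{n}}
\renewcommand{\r}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{G^{(k)}_{\n,\p}}
\newcommand{\HH}{H^{(k)}_{\n,\p}}
\newcommand{\YY}{Y_{\n,\p}}
\numberwithin{equation}{section}

\begin{document}
\title[Expansions in 5-cyclidic harmonics]{A short proof of the expansions
of the reciprocal distance in 5-cyclidic harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohl and Volkmer expanded the reciprocal distance of two points of $\R^3$ in
5-cyclidic harmonics of the first, second and third kind. We give one short
proof of all three expansions. After a decomposition by parity, the
reciprocal distance between two coordinate surfaces is a continuous positive
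semidefinite kernel, and the expansion is its Mercer series. No estimates of
eigenvalues or eigenfunctions are needed, and no Dirichlet problem is solved.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The model for all expansions of the reciprocal distance is the one in
spherical coordinates,
\[
\frac{1}{\|\r-\r'\|}=\sum_{\ell=0}^\infty\sum_{m=-\ell}^{\ell}
G_\ell^m(\r)\overline{H_\ell^m(\r')},\qquad \|\r\|<\|\r'\|,
\]
where $G_\ell^m$ and $H_\ell^m$ are suitably normalized internal and external
spherical harmonics. Cohl and Volkmer \cite[Theorems 4.2, 6.2, 8.2]{CV2}
found three analogues in 5-cyclidic coordinates, one for each of the three
coordinates. In this paper we prove the three together, for all pairs of
points admitted in \cite{CV2}, with absolute and locally uniform convergence.
We also correct a sign in the normalization of the external harmonics of the
second and third kind.

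Series of cyclidic harmonics go back to B\^ocher \cite{Bocher}, who did not
prove their convergence. The proof in \cite{CV2} rests on the earlier paper
\cite{CV1}. It uses the completeness of the eigenfunctions of a two-parameter
Sturm--Liouville problem and three further steps, each taken once for each
kind. First, the separated solutions are continued analytically across the
coordinate planes, the unit sphere and the focal curves. Second, a Dirichlet
problem is solved by a series. This requires two-sided bounds for the
eigenvalues, bounds for the eigenfunctions, and an exponential estimate for
the third factor. Third, Green's formula inside and outside a cyclide
identifies the coefficients. The later expansions in flat-ring and bi-cyclide
coordinates \cite{BCV,ACV} follow the same plan.

We keep completeness and replace the other three steps. Suitable angles make
the coordinate map smooth even where it degenerates. Smooth potentials can
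then be pulled back to a box, and no separated solution has to be continued.
An integration by parts shows that the kernel between two coordinate surfaces
has as its eigenvalues the values of one-dimensional Green's functions. These
are nonnegative, so Mercer's theorem gives the expansion at every point. We
include a proof of completeness, so that no theorem of \cite{CV1,CV2} is
assumed. Besides Mercer's theorem we use only Poisson's equation, the spectral
theorem for compact operators, and the basic facts on elliptic operators on a
torus.

Several ingredients are not new. The passage to the three-sphere, and the
observation that the third separated equation has a coefficient of one sign,
are in \cite{CV1}. Writing a Green's function formally as a sum of
eigenfunctions times one-dimensional Green's functions is classical; see
\cite[Chapter 7]{MF} and \cite{WMK}. Fundamental solutions serve as kernels of
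integral relations in \cite{V84}. Completeness is covered by
\cite[Theorem 6.8.3]{V88}, and the idea of proving it through an elliptic
equation goes back to Hilbert \cite{Hilbert}; see also \cite{Faierman,DKN}.
What we add is the uniform treatment of the three kinds and the use of
positivity in place of estimates.

Section 2 introduces the angles. Section 3 defines the harmonics and compares
them with those of \cite{CV2}. Section 4 contains the integral relation and
the expansion theorem.

\section{5-cyclidic coordinates}\label{coordinates}
Stereographic projection associates with $\r=(x,y,z)\in\R^3$ the point
\[
\xi=(\xi_0,\xi_1,\xi_2,\xi_3)=\frac{(1-\|\r\|^2,\,2x,\,2y,\,2z)}{1+\|\r\|^2}
\]
of the unit sphere $\Sp\subset\R^4$. Its conformal factor is
$\kappa=2/(1+\|\r\|^2)$, and
\begin{equation}\label{2:chord}
\|\xi-\xi'\|=\frac{2\|\r-\r'\|}{(1+\|\r\|^2)^{1/2}(1+\|\r'\|^2)^{1/2}} .
\end{equation}
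The Laplacians of $\Sp$ and $\R^3$ are related by
$(\Delta_S-\frac34)U=\kappa^{-5/2}\Delta(\kappa^{1/2}U)$. Poisson's equation
therefore takes the following well-known form: if $\psi\in C^\infty(\Sp)$,
then its potential is smooth, and
\begin{equation}\label{2:Poisson}
U(\xi):=\frac1{4\pi}\int_{\Sp}\frac{\psi(\xi')}{\|\xi-\xi'\|}\,dV(\xi')
\quad\text{satisfies}\quad (\tfrac34-\Delta_S)U=\psi .
\end{equation}

Let $a_0<a_1<a_2<a_3$. The 5-cyclidic coordinates $s_i\in[a_{i-1},a_i]$,
$i=1,2,3$, of $\r$ are defined by
\[
\Phi(s):=\sum_{j=0}^3\frac{\xi_j^2}{s-a_j}
=\frac{(s-s_1)(s-s_2)(s-s_3)}{\prod_{j=0}^3(s-a_j)} .
\]
Taking residues gives
\begin{equation}\label{2:inverse}
\xi_j^2=\frac{\prod_{i=1}^3(s_i-a_j)}{\prod_{l\ne j}(a_l-a_j)} .
\end{equation}
Thus the triples $(s_1,s_2,s_3)$ correspond bijectively to the points of
$\Sp$ with nonnegative components. We introduce angles by
\begin{align*}
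s_1&=a_1\cos^2\theta_1+a_0\sin^2\theta_1,\\
s_2&=a_1\cos^2\theta_2+a_2\sin^2\theta_2,\\
s_3&=a_2\cos^2\theta_3+a_3\sin^2\theta_3 .
\end{align*}
Then \eqref{2:inverse} is solved by
\begin{equation}\label{2:X}
X(\theta):=(c_0\cos\theta_1,\ c_1\sin\theta_1\sin\theta_2,\
c_2\cos\theta_2\sin\theta_3,\ c_3\cos\theta_3),
\end{equation}
where $c_j$ is a positive constant times the product of those
$|s_i-a_j|^{1/2}$ for which $j\notin\{i-1,i\}$. These factors never vanish,
so $X:\R^3\to\Sp$ is smooth. We also set
\[
\rho_i:=\frac12\prod_{j\notin\{i-1,i\}}|s_i-a_j|^{1/2},\qquad
D_i:=\rho_i\frac{\partial}{\partial\theta_i},\qquad
dt_i:=\frac{d\theta_i}{\rho_i} .
\]
Here $\rho_i$ is a smooth positive function of $\theta_i$, and
$D_is_i=\pm\omega(s_i)$, where $\omega(s):=\prod_{j=0}^3|s-a_j|^{1/2}$.
Finally, let
\[
m_1:=s_3-s_2,\quad m_2:=s_3-s_1,\quad m_3:=s_2-s_1,\quad M:=m_1m_2m_3 .
\]
Note that $m_i$ does not depend on $\theta_i$.

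Where no $\xi_j$ vanishes, \eqref{2:inverse} gives
$\partial\xi_j/\partial s_i=\xi_j/(2(s_i-a_j))$. Hence
\[
4\,\frac{\partial\xi}{\partial s_i}\cdot\frac{\partial\xi}{\partial s_l}
=-\frac{\Phi(s_i)-\Phi(s_l)}{s_i-s_l}=0\quad(i\ne l),\qquad
4\left\|\frac{\partial\xi}{\partial s_i}\right\|^2
=-\Phi'(s_i)=\frac{M}{m_i\,\omega(s_i)^2} .
\]
By continuity, the metric of $\Sp$ pulls back under $X$ to
$\frac14\sum_i (M/m_i)\,dt_i^2$ everywhere. Writing $dt=dt_1\,dt_2\,dt_3$, we
obtain
\begin{equation}\label{2:L}
dV=\frac M8\,dt,\qquad \frac34-\Delta_S=\frac4M\,L,\qquad
L:=\frac3{16}M-\sum_{i=1}^3m_iD_i^2 .
\end{equation}

For $\lambda=(\lambda_1,\lambda_2)\in\R^2$ put
\[
Q(s):=\tfrac3{16}s^2+\lambda_1s+\lambda_2,\qquad
q_i:=(-1)^{i-1}Q(s_i),\qquad \ell_i:=-D_i^2+q_i .
\]
The second divided difference of $Q$ is $\frac3{16}$. So, for every $\lambda$,
\begin{equation}\label{2:sep}
\sum_{i=1}^3m_iq_i=\frac3{16}M,\qquad L=\sum_{i=1}^3m_i\ell_i .
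\end{equation}
In the variable $s=s_i$, the equation $\ell_iw=0$ is the Fuchsian equation of
\cite{CV1,CV2},
\[
\prod_{j=0}^3(s-a_j)\Bigl[w''+\frac12\sum_{j=0}^3\frac{w'}{s-a_j}\Bigr]
+Q(s)w=0 .
\]
Its Frobenius solutions with exponents $0$ and $\frac12$ at $a_j$ are,
respectively, the even and the odd solutions about a value of $\theta_i$ at
which $s_i=a_j$.

\section{5-cyclidic harmonics of the three kinds}\label{harmonics}
From now on we fix the kind $k\in\{1,2,3\}$ and call the other two indices
$\alpha,\beta$. Let
\[
B:=[0,b_1]\times[0,b_2]\times[0,b_3],\qquad b_\alpha=b_\beta=\frac\pi2,
\]
where $b_k$ and an index set $J$ are given by
\[
\begin{array}{c|ccc}
k&1&2&3\\ \hline
b_k&\pi&\pi/2&\pi\\
J&\{1,2,3\}&\{0,1,2,3\}&\{0,1,2\}
\end{array}
\]
At each end point of $[0,b_i]$ we have $s_i=a_j$ for some $j\in J$. We call
$j$ the \emph{label} of this end point and of the corresponding face of $B$.
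Let $\Gamma$ be the group of matrices
$\eps=\operatorname{diag}(\eps_0,\dots,\eps_3)$ with $\eps_j=\pm1$ for
$j\in J$ and $\eps_j=1$ otherwise. From \eqref{2:X}, and since $M>0$ in the
interior of $B$, we read off two facts.
\begin{itemize}
\item[(i)] Every $\xi\in\Sp$ equals $\eps X(\theta)$ for some $\eps\in\Gamma$
and a unique $\theta\in B$. The interior of $B$ is mapped by $X$
diffeomorphically onto $\{\xi\in\Sp:\xi_j>0\text{ for }j\in J\}$.
\item[(ii)] Reflecting $\theta$ in a face of $B$ with label $j$ changes the
sign of the component $X_j(\theta)$ and leaves the other components unchanged.
\end{itemize}
We call the $\theta$ in (i) the \emph{angles} of $\r$. We write
$\theta=(\eta,\theta_k)$ with
$\eta=(\theta_\alpha,\theta_\beta)\in\Omega:=[0,\frac\pi2]^2$, and we give
$\Omega$ the measure
\[ d\mu:=m_k\,dt_\alpha\,dt_\beta . \]
The density $m_k$ is positive except at one corner at most.

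For $\p\in\{0,1\}^J$ put $\eps^\p:=\prod_{j\in J}\eps_j^{p_j}$. At an end
point of $[0,b_i]$ with label $j$ we consider the boundary condition
\begin{equation}\label{3:bc}
D_iw=0\quad\text{if }p_j=0,\qquad w=0\quad\text{if }p_j=1 .
\end{equation}
A pair $\lambda\in\R^2$ is an \emph{eigenvalue} if, for both $i=\alpha$ and
$i=\beta$, the equation $\ell_iE_i=0$ has a real solution $E_i\ne0$ that
satisfies \eqref{3:bc} at both end points. By Klein's oscillation theorem
\cite[Theorem 5.5.1]{AM}, for each $\n=(n_\alpha,n_\beta)\in\N_0^2$ there is
exactly one eigenvalue for which $E_i$ has $n_i$ zeros in $(0,\frac\pi2)$. We
use this only to number the eigenvalues. As in \cite{CV1} we normalize
\[
\YY(\eta):=E_\alpha(\theta_\alpha)E_\beta(\theta_\beta)
\quad\text{by}\quad \int_\Omega \YY^2\,d\mu=1 .
\]

\begin{lemma}\label{3:l1}
For each $\p$, the functions $\YY$, $\n\in\N_0^2$, form an orthonormal basis
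of $L^2(\Omega,\mu)$.
\end{lemma}
\begin{proof}
For eigenvalues $\lambda\ne\tilde\lambda$, integration by parts gives
\[
(\lambda_1-\tilde\lambda_1)\int s_iE_i\tilde E_i\,dt_i
+(\lambda_2-\tilde\lambda_2)\int E_i\tilde E_i\,dt_i=0,\qquad i=\alpha,\beta .
\]
So the determinant of this system, which is $\pm\int Y\tilde Y\,d\mu$,
vanishes.

To prove completeness, extend functions from $\Omega$ to the torus
$(\R/2\pi\Z)^2$ by reflection, with parity $(-1)^{p_j}$ at a side with label
$j$. Smooth functions with these symmetries satisfy \eqref{3:bc}. Freeze
$s_k$ at a value $c\in(a_{k-1},a_k)$. Then $m_\alpha=|s_\beta-c|$ and
$m_\beta=|s_\alpha-c|$ are positive, so
\[ A:=\tfrac3{16}M-m_\alpha D_\alpha^2-m_\beta D_\beta^2 \]
is elliptic on the torus. It commutes with the reflections, and it is
symmetric and positive definite with respect to $dt_\alpha\,dt_\beta$. Hence
it has a compact inverse, and $w\mapsto A^{-1}(m_kw)$ is a compact,
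self-adjoint, injective operator on $L^2(\Omega,\mu)$. Its eigenspaces
$V_\nu=\ker(A-\nu m_k)$ are finite-dimensional and span a dense subspace. By
elliptic regularity they consist of smooth functions on the torus.

Fix $\nu$. For every $\lambda$ on the line $(-1)^{k-1}Q(c)=\nu$, we have by
\eqref{2:sep}
\[
A-\nu m_k=m_\alpha m_\beta
\bigl(m_\beta^{-1}\ell_\alpha+m_\alpha^{-1}\ell_\beta\bigr) .
\]
The two operators in the bracket involve different variables, so they commute,
and $N:=m_\beta^{-1}\ell_\alpha$ maps $V_\nu$ into itself. Since $N$ is
symmetric with respect to $m_\beta\,dt_\alpha\,dt_\beta$, the space $V_\nu$
has a basis of eigenvectors $w$ of $N$. Moving $\lambda$ along the line adds
an arbitrary multiple of $s-c$ to $Q$, and hence an arbitrary constant to $N$.
So for each $w$ we can choose $\lambda$ on the line with $\ell_\alpha w=0$,
and then also $\ell_\beta w=0$. The solutions of $\ell_iE=0$ that satisfy
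\eqref{3:bc} at $0$ form a one-dimensional space. Therefore $w$ is a product
$E_\alpha E_\beta$, that is, a multiple of some $\YY$.
\end{proof}

\begin{lemma}\label{3:l2}
Let $\lambda$ be an eigenvalue. Then $\ell_kw=0$ has nonnegative solutions
$E_k$, $F_k$ on $[0,b_k]$ such that $E_k$ is strictly increasing and satisfies
\eqref{3:bc} at $0$, $F_k$ is strictly decreasing and satisfies \eqref{3:bc}
at $b_k$, and
\begin{equation}\label{3:W}
F_k\,D_kE_k-E_k\,D_kF_k=1 .
\end{equation}
\end{lemma}
\begin{proof}
For $i=\alpha,\beta$ we have $\int((D_iE_i)^2+q_iE_i^2)\,dt_i=0$, so
$q_i\le0$ at some $\theta_i\in(0,\frac\pi2)$. Inserting these two angles in
\eqref{2:sep} gives $q_k\ge\frac3{16}m_\alpha m_\beta>0$ on $[0,b_k]$. Hence
the solution $E_k$ of $D_k^2w=q_kw$ with $(w,D_kw)=(1,0)$ or $(0,1)$ at $0$ is
nonnegative and strictly increasing. Likewise, the solution $F_k$ with data
$(1,0)$ or $(0,-1)$ at $b_k$ is nonnegative and strictly decreasing. The
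left-hand side of \eqref{3:W} is then a positive constant, and we divide $F_k$
by it.
\end{proof}

Take $E_k,F_k$ for the eigenvalue belonging to $\n,\p$. If $\r$ corresponds to
$\xi=\eps X(\eta,\theta_k)$ as in (i), the internal and external 5-cyclidic
harmonics of kind $k$ are
\begin{align*}
\GG(\r)&:=(1+\|\r\|^2)^{-1/2}\,\eps^\p\,\YY(\eta)E_k(\theta_k),
&&\theta_k<b_k,\\
\HH(\r)&:=(1+\|\r\|^2)^{-1/2}\,\eps^\p\,\YY(\eta)F_k(\theta_k),
&&\theta_k>0 .
\end{align*}
They do not depend on the choice of $\eps$. Indeed, $\eps_j$ is undetermined
only on faces with label $j$, and there the product vanishes if $p_j=1$. The
boundary conditions and \eqref{3:W} determine $E_k,F_k$ up to reciprocal
constant factors, which cancel in $\GG(\r)\HH(\r')$.

These are the harmonics of \cite{CV2}, up to the sign discussed below. The
factor $\eps^\p$ is the sign of the product $\prod\chi_j^{p_j}$ used there.
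For $k=1,3$, the unit sphere, respectively the plane $z=0$, is crossed in
\cite{CV2} by changing the sign of the Frobenius component with exponent
$\frac12$. This is the continuation of $E_k$ past $\theta_k=\frac\pi2$. In
these two cases $F_k(\theta_k)$ is a multiple of $E_k(\pi-\theta_k)$, so $\HH$
is a multiple of the Kelvin transform, respectively the mirror image, of
$\GG$.

For $0<\theta_k<\frac\pi2$, condition \eqref{3:W} reads
\[
\omega(s_k)\Bigl(E_k\frac{dF_k}{ds_k}-F_k\frac{dE_k}{ds_k}\Bigr)=
\begin{cases}\phantom{-}1&\text{if }k=1,\\ -1&\text{if }k=2,3.\end{cases}
\]
In \cite[(3.5), (7.15)]{CV2} the value $+1$ is prescribed also for $k=2,3$,
which replaces $\HH$ by $-\HH$. With that choice every term of the series
\eqref{4:expansion} below would be nonpositive when $\eps=\eps'$ and
$\eta=\eta'$, so the value must be $-1$. The discrepancy comes from the sign
of Green's representation formula in \cite[(4.7)]{CV2}.

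\section{Expansion of the reciprocal distance in 5-cyclidic harmonics}
\label{expansion}
For $\theta,\theta'\in B$ define
\[
K_\p(\theta;\theta'):=\frac1{8\pi}\sum_{\eps\in\Gamma}
\frac{\eps^\p}{\|X(\theta)-\eps X(\theta')\|} .
\]
By (i), this kernel is continuous for $\theta\ne\theta'$. By \eqref{3:W}, the
Green's function of $\ell_k$ on $[0,b_k]$, for the boundary conditions
\eqref{3:bc} and the measure $dt_k$, is
\[
g_{\n,\p}(\tau,\tau'):=E_k(\min(\tau,\tau'))\,F_k(\max(\tau,\tau')) .
\]

\begin{thm}\label{4:t1}
Let $\tau,\tau'\in[0,b_k]$, $\tau\ne\tau'$, and $\eta'\in\Omega$. Then
\begin{equation}\label{4:integral}
\int_\Omega K_\p(\eta,\tau;\eta',\tau')\,\YY(\eta)\,d\mu(\eta)
=g_{\n,\p}(\tau,\tau')\,\YY(\eta') .
\end{equation}
\end{thm}
\begin{proof}
Fix $\tau$. Let $f$ be a smooth function whose support lies in the interior of
$B$ and does not meet $\{\theta_k=\tau\}$. By (i), the formula
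$\psi(\eps X(\theta))=4\eps^\p f(\theta)/M$, read as $0$ where $f=0$, defines
a smooth function on $\Sp$. Let $U$ be its potential and $u:=U\circ X$. Then
$u$ is smooth on $\R^3$, and \eqref{2:Poisson}, \eqref{2:L} give
\begin{equation}\label{4:u}
u(\theta)=\int_BK_\p(\theta;\theta')f(\theta')\,dt',\qquad
Lu=f\quad\text{on }B .
\end{equation}
Since $U(\eps\xi)=\eps^\p U(\xi)$, fact (ii) shows that $u$ satisfies
\eqref{3:bc} on all six faces of $B$.

By \eqref{2:sep} we have $\sum_im_i\ell_iu=f$. Multiply by $\YY$ and integrate
over $\Omega$ with respect to $dt_\alpha\,dt_\beta$. The terms
$i=\alpha,\beta$ vanish after two integrations by parts in $\theta_i$, because
$m_i$ does not depend on $\theta_i$, $\ell_iE_i=0$, and $u$ and $E_i$ satisfy
the same boundary conditions. What remains is
\[
\ell_kv=\int_\Omega f\,\YY\,dt_\alpha\,dt_\beta,\qquad\text{where}\quad
v(\theta_k):=\int_\Omega u(\eta,\theta_k)\YY(\eta)\,d\mu(\eta) .
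\]
As $v$ satisfies \eqref{3:bc} at $0$ and $b_k$, it follows that
\[
v(\tau)=\int_Bg_{\n,\p}(\tau,\theta_k')\,\YY(\eta')f(\theta')\,dt' .
\]
On the other hand, by \eqref{4:u} and Fubini's theorem, $v(\tau)$ is the
integral of the left-hand side of \eqref{4:integral} against $f\,dt'$. Since
$f$ is arbitrary, and both sides of \eqref{4:integral} are continuous in
$(\eta',\tau')\in B$ for $\tau'\ne\tau$, they are equal.
\end{proof}

We use Mercer's theorem \cite{Mercer} in the following form; see
\cite[Theorem 4.49]{SC}. \emph{Let $\mu$ be a finite Borel measure with full
support on a compact metric space $\Omega$, and let $K$ be a real continuous
function on $\Omega\times\Omega$. Suppose that $L^2(\Omega,\mu)$ has an
orthonormal basis of real continuous eigenfunctions $Y_n$ of the integral
operator with kernel $K$, with eigenvalues $g_n\ge0$ (so that $K$ is symmetric
and positive semidefinite). Then
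$K(\eta,\eta')=\sum_ng_nY_n(\eta)Y_n(\eta')$, absolutely and uniformly on
$\Omega\times\Omega$.}

\begin{thm}\label{4:t2}
Let $k\in\{1,2,3\}$, and let the angles of $\r,\r'\in\R^3$ satisfy
$\theta_k<\theta_k'$. Then
\begin{equation}\label{4:expansion}
\frac1{\|\r-\r'\|}=C_k\sum_{\n\in\N_0^2}\sum_{\p\in\{0,1\}^J}\GG(\r)\HH(\r'),
\end{equation}
where $C_2=\pi$ and $C_1=C_3=2\pi$. For $0\le d<d'\le b_k$, the series
converges absolutely and uniformly on the set where $\theta_k\le d$ and
$\theta_k'\ge d'$.
\end{thm}
\begin{proof}
The kernel $K_\p(\,\cdot\,,\theta_k;\,\cdot\,,\theta_k')$ is continuous on
$\Omega\times\Omega$. By Lemma \ref{3:l1} and Theorem \ref{4:t1}, the $\YY$
form an orthonormal basis of eigenfunctions. The eigenvalues
$E_k(\theta_k)F_k(\theta_k')$ are nonnegative by Lemma \ref{3:l2}. So Mercer's
theorem gives
\begin{equation}\label{4:Mercer}
K_\p(\theta;\theta')=\sum_{\n\in\N_0^2}
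g_{\n,\p}(\theta_k,\theta_k')\,\YY(\eta)\YY(\eta') .
\end{equation}
Let $\xi=\eps X(\theta)$ and $\xi'=\eps'X(\theta')$. For $\gamma\in\Gamma$,
the sum $\sum_\p\gamma^\p$ equals $|\Gamma|$ if $\gamma$ is the identity and
$0$ otherwise. Hence
\[
\sum_\p\eps^\p\,(\eps')^\p K_\p(\theta;\theta')
=\frac{|\Gamma|}{8\pi\|\xi-\xi'\|} .
\]
Inserting \eqref{4:Mercer} and \eqref{2:chord}, we get \eqref{4:expansion}
with $C_k=16\pi/|\Gamma|$. Here $|\Gamma|=16$ for $k=2$, and $|\Gamma|=8$ for
$k=1,3$.

If $\theta_k\le d<d'\le\theta_k'$, the monotonicity in Lemma \ref{3:l2} gives
\[
|\GG(\r)\HH(\r')|\le\tfrac12\,g_{\n,\p}(d,d')
\bigl(\YY(\eta)^2+\YY(\eta')^2\bigr) .
\]
The sum of the right-hand sides converges uniformly, again by Mercer's
theorem.
\end{proof}

The hypothesis $\theta_k<\theta_k'$ covers every case in
\cite[Theorems 4.2, 6.2, 8.2]{CV2}. For $k=2$ it says $s_2<s_2'$. For $k=1$,
$\cos\theta_1$ has the sign of $1-\|\r\|$, so it holds in each of the cases
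\[
\|\r\|,\|\r'\|\le1,\ s_1>s_1';\qquad \|\r\|<1<\|\r'\|;\qquad
\|\r\|,\|\r'\|\ge1,\ s_1<s_1' .
\]
For $k=3$, $\cos\theta_3$ has the sign of $z$, so it holds in each of the
cases
\[
z,z'\ge0,\ s_3<s_3';\qquad z'<0<z;\qquad z,z'\le0,\ s_3'<s_3 .
\]

We have not used that $\GG$ and $\HH$ are harmonic. This also follows from
Theorem \ref{4:t1}, which for $0<\tau<b_k$ can be written as
\[
\frac1{8\pi}\sum_{\eps\in\Gamma}\eps^\p\int_\Omega
\frac{(1+\|\r'\|^2)^{-1/2}}{\|\eps X(\eta,\tau)-\xi'\|}\,\YY(\eta)\,d\mu(\eta)
=\begin{cases}
F_k(\tau)\,\GG(\r'),&\theta_k'<\tau,\\
E_k(\tau)\,\HH(\r'),&\theta_k'>\tau .
\end{cases}
\]
By \eqref{2:chord} the integrand is harmonic in $\r'$ for $\theta_k'\ne\tau$.
Since $\tau$ is arbitrary, $\GG$ and $\HH$ are harmonic wherever they are
defined.

\end{document}
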